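\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{example}{Example}

\newcommand{\ind}{\mathbf{1}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Zbig}{\mathcal{Z}_{\mathtt{big}}}
\newcommand{\up}[1]{{\uparrow}#1}

\title{Limits of Truthful Almost Envy-Free Allocation\\ Beyond Additive Valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Envy-freeness up to one good (EF1) is a standard fairness requirement for dividing indivisible goods. No deterministic truthful mechanism guarantees it, even for two additive agents. Bu and Tao showed that randomization removes this obstacle: for two additive agents, there is a mechanism that is truthful in expectation and always returns an EF1 allocation. In this work, we ask whether this remains possible when valuations are not additive, and we answer negatively. More precisely, we consider two agents and mechanisms that allocate all $m$ goods. For submodular valuations, and already for weighted coverage valuations on four goods, no mechanism is truthful in expectation and ex-post EF1, or even ex-post $\alpha$-EF1 for some $\alpha>1/2$. For XOS, subadditive and monotone valuations, we determine the best possible guarantee: truthfulness in expectation is compatible with envy-freeness up to $c$ goods if and only if $m\le 3c$. As a serial dictatorship attains this bound, randomization brings no improvement at all. Moreover, we show that the optimal incentive ratio of a deterministic EF1 mechanism for two subadditive agents is exactly $2$, where the best previous lower bound was the golden ratio.
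\end{abstract}

\section{Introduction}

Dividing indivisible goods fairly and without money is a central task in computational social choice. Since envy cannot always be avoided, one usually asks for envy-freeness up to one good (EF1)~\cite{budish,lipton}: any envy should disappear once a single good is removed from the envied bundle. An EF1 allocation exists for all monotone valuations, and it can be found efficiently~\cite{lipton}.

This guarantee refers to the valuations that the agents report, so it is only as reliable as their reports. Deterministic mechanisms cannot make honest reporting optimal while guaranteeing EF1, even for two additive agents~\cite{abcm}. A natural remedy is to randomize. One then asks that no agent can increase her \emph{expected} value by lying, and that \emph{every} allocation in the support is fair. Bu and Tao~\cite{butao} designed such a mechanism for two additive agents. It gives each good to each agent with probability $1/2$, whatever the reports, and only the correlation between the goods is adapted to the valuations. This argument is specific to additive agents, for whom the correlation is irrelevant. Whether truthfulness and EF1 can be reconciled by any means when goods are substitutes or complements has, to our knowledge, remained open.

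\paragraph{Related work on incentives in fair division.}
Truthfulness in expectation was combined with ex-post fairness in cake cutting by Chen et al.~\cite{chen} and by Mossel and Tamuz~\cite{mossel}. For indivisible goods and $n$ additive agents, Bu and Tao~\cite{butao} obtained envy-freeness up to $O(\sqrt n)$ goods, a bound that does not depend on the number of goods. Babaioff, Feige and Manaker Morag~\cite{bfm} guaranteed an $\Omega(1/\log n)$ fraction of the maximin share, and Ma, Tao and Wang~\cite{mtw} a constant fraction.

The closest negative results also concern additive agents. Bu and Tao~\cite{butao} showed that truthfulness in expectation conflicts with envy-freeness up to \emph{any} good, and with the combination of EF1 and Pareto optimality. Babaioff and Frosh~\cite{bf}, adapting constructions of Lin, Tao, Wu and Zhang for chores, showed that it precludes more than $2/3$ of the maximin share for two agents. None of these results rules out EF1 alone.

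Another line of work relaxes truthfulness and bounds the \emph{incentive ratio}, that is, the factor that an agent can gain by lying. Round-Robin is EF1 and has ratio $2$ for additive valuations~\cite{xiao}. Tao and Yang~\cite{taoyang} started the study of this ratio for deterministic mechanisms beyond additivity. They proved that it must be infinite for cancelable valuations, hence for monotone ones. They also proved a lower bound of $\varphi\approx1.618$ for subadditive cancelable valuations, hence for subadditive ones.

Lastly, our problem is related to strategyproof randomized voting. Gibbard~\cite{gibbard} characterized the strategyproof rules that only read rankings, while the random dictatorship theorems for rules that read utilities~\cite{dutta,hylland} assume unanimity or efficiency. We make none of these assumptions, and we prove the voting statement that we need directly.

\paragraph{Our contribution.}
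We settle the question above for two agents and mechanisms that allocate all the goods, which is the setting of the positive result of Bu and Tao. For submodular valuations, we show that truthfulness in expectation and EF1 are incompatible as soon as there are four goods, even if EF1 is relaxed by any factor $\alpha>1/2$. For XOS valuations and all larger classes, we show that the smallest number of goods up to which a truthful mechanism can guarantee envy-freeness is exactly $\lceil m/3\rceil$. We then turn to approximate truthfulness. For subadditive valuations, we raise the lower bound on the incentive ratio of deterministic EF1 mechanisms from $\varphi$ to $2$, and we match it. For monotone valuations, we observe that one coin flip reduces the ratio from infinity to at most $2$. Our lower bounds assume neither anonymity, nor efficiency, nor any limit on computation. Table~\ref{tab:results} gives an overview.

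\begin{table}[h]
\caption{\label{tab:results}\small Guarantees for two agents when all $m$ goods are allocated.}
\centering\small
\begin{tabular}{|l|l|l|}
\hline
Valuations & Truthful in expectation & Incentive ratio with EF1\\
\hline
Additive & EF1 for all $m$ \cite{butao} & \\
\hline
Coverage, submodular & EF1 iff $m\le3$ (Theorem~\ref{thm:submodular}) & \\
\hline
XOS & EF$c$ iff $m\le 3c$ (Theorem~\ref{thm:xos}) & \\
\hline
Subadditive & EF$c$ iff $m\le 3c$ (Theorem~\ref{thm:xos}) & Deterministic: $2$ (Theorem~\ref{thm:ratio})\\
\hline
Monotone & EF$c$ iff $m\le 3c$ (Theorem~\ref{thm:xos}) & Randomized: $\le2$ (Proposition~\ref{prop:ratio})\\
\hline
\end{tabular}
\end{table}

The three lower bounds rest on the same idea. Fairness lets each agent veto some allocations through her report. We show that, under truthfulness, an agent can add a veto of her opponent to her own, and keep it even when the opponent no longer uses it. Repeating this step gives her more vetoes than any mechanism can honor. One ingredient is the passage from one report of the opponent to all of her reports. It follows the ``control'' arguments that Amanatidis et al.~\cite{abcm} and Tao and Yang~\cite{taoyang} used for deterministic mechanisms.

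\section{Setting and Notations}

We consider two agents and a set $M$ of $m$ goods. When $i$ denotes one agent, $j$ denotes the other. A \emph{valuation} is a function $v:2^M\to\mathbb{R}_{\ge0}$ with $v(\emptyset)=0$ which is \emph{monotone}, i.e., $v(S)\le v(T)$ whenever $S\subseteq T$. We write $\ind[\cdot]$ for the indicator of a condition, and $\ind_Y$ for the indicator vector of a set $Y$. A valuation $v$ is:
\begin{itemize}
\item a \emph{(weighted) coverage} valuation if $v(S)=\sum_{T\subseteq M}\lambda_T\,\ind[S\cap T\neq\emptyset]$ for some weights $\lambda_T\ge0$;
\item \emph{submodular} if $v(S\cup T)+v(S\cap T)\le v(S)+v(T)$ for all $S,T$;
\item \emph{XOS} if it is the maximum of finitely many nonnegative additive valuations;
\item \emph{subadditive} if $v(S\cup T)\le v(S)+v(T)$ for all $S,T$.
\end{itemize}
Each of these classes is contained in the next one, and additive valuations are coverage valuations.

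An \emph{allocation} is a partition $(A_1,A_2)$ of $M$. Given $\alpha\in(0,1]$ and an integer $c\ge1$, it is \emph{$\alpha$-EF$c$ for agent $i$} if there is a set $C\subseteq A_j$ with $|C|\le c$ such that
\[
v_i(A_i)\ge\alpha\, v_i(A_j\setminus C).
\]
It is $\alpha$-EF$c$ if this holds for both agents. We omit $\alpha$ when it is equal to $1$.

A \emph{mechanism} for a class of valuations maps every pair of reports in the class to a lottery over allocations. It is $\alpha$-EF$c$ if every allocation in the support is $\alpha$-EF$c$ with respect to the reports. Its \emph{incentive ratio} is the infimum of the numbers $\rho\ge1$ such that
\[
\E\big[v_i(A_i)\mid \text{reports } v_i',v_j\big]\le\rho\;\E\big[v_i(A_i)\mid \text{reports } v_i,v_j\big]
\]
for both agents $i$ and all $v_i,v_i',v_j$ in the class. The mechanism is \emph{truthful in expectation} (TIE) if the inequality holds with $\rho=1$. In the sequel, ``surely'' means ``with probability one''.

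\begin{example}\label{ex:running}
Let $M=\{1,2,3,4\}$ and consider the coverage valuation
\[
v(S)=7\cdot\ind[S\cap\{3,4\}\ne\emptyset]+\ind[S\cap\{1,2,3\}\ne\emptyset]+\ind[S\cap\{1,2,4\}\ne\emptyset].
\]
The pair $\{1,2\}$ is worth $2$, every other pair is worth $9$, and each of the goods $3$ and $4$ is worth $8$. A fair coin between $\{1,2\}$ and $\{3,4\}$ yields an expected value of $11/2$, whereas a fair coin between $\{1,3\}$ and $\{2,4\}$ yields $9$. Both lotteries give the agent each good with probability $1/2$, so fixing these probabilities does not remove her incentive to lie. Note also that an EF1 mechanism can never give exactly $\{1,2\}$ to an agent who reports $v$. We say that this report \emph{vetoes} the bundle $\{1,2\}$.
\end{example}

\section{Positive Results on Fair Mechanisms}\label{sec:positive}

We begin with simple mechanisms, which will serve as benchmarks for our lower bounds. The first one is a serial dictatorship.

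\begin{proposition}\label{prop:dictator}
If $m\le3c$, there is a deterministic truthful EF$c$ mechanism for monotone valuations.
\end{proposition}
\begin{proof}
Agent $1$ takes a most valuable bundle among those with $\min\{c,m\}$ goods, and agent $2$ takes the rest. This is truthful. Removing $c$ goods from $A_1$ leaves nothing, so the allocation is EF$c$ for agent $2$. Removing up to $c$ goods from $A_2$ leaves at most $c$ goods. By monotonicity and the choice of $A_1$, these are worth at most $v_1(A_1)$ to agent $1$.
\end{proof}

The next two mechanisms are variants of cut-and-choose, a protocol that is known to give almost envy-free allocations for two monotone agents~\cite{plaut}. We say that a bundle $B$ is \emph{conceded} by agent $j$ if $v_j(M\setminus B)\ge v_j(B)$. Among a set and its complement, at least one is conceded.

\begin{lemma}\label{lem:best}
Let $\F$ be a family of bundles which contains all the bundles conceded by $j$. Let $B$ maximize $v_i$ over $\F$, and have maximum size among the maximizers. Then giving $B$ to $i$ and the rest to $j$ is EF1 for $i$.
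\end{lemma}
\begin{proof}
Otherwise, there is a good $g\notin B$ such that $v_i(B)<v_i(B')$, where $B'=M\setminus(B\cup\{g\})$. One of $B'$ and $B\cup\{g\}$ is conceded by $j$. The former is strictly better than $B$, and the latter is larger and at least as good. Both cases contradict the choice of $B$.
\end{proof}

\begin{proposition}\label{prop:ratio}
There is a deterministic EF1 mechanism with incentive ratio at most $2$ for subadditive valuations, and a randomized one for monotone valuations.
\end{proposition}
\begin{proof}
For the first claim, agent $1$ receives the bundle of Lemma~\ref{lem:best}, where $\F$ is the family of bundles conceded by agent $2$. The allocation is EF1 for agent $1$, and agent $2$ has no envy. As $\F$ does not depend on the report of agent $1$, she cannot gain by lying. By subadditivity, a truthful agent $2$ gets at least $v_2(M)/2$, so she cannot gain more than a factor $2$.

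For the second claim, let $\F_i$ be the family of bundles $B$ such that giving $B$ to $i$ and the rest to $j$ is EF1 for $j$. We draw an agent $i$ uniformly at random and give her the bundle of Lemma~\ref{lem:best} for $\F_i$. Both possible allocations are EF1. Hence, whatever an agent $i$ reports, her bundle lies in $\F_i$, a family that only depends on the report of $j$. When she is truthful, she gets her best bundle in $\F_i$ with probability at least $1/2$.
\end{proof}

\section{Impossibility Results on Truthful Mechanisms}\label{sec:impossible}

Proposition~\ref{prop:dictator} only gives EF1 for three goods, and the number of goods that it needs to remove grows linearly with $m$. In view of the additive case, one may expect randomized mechanisms to do much better. We show in this section that they do not.

\subsection{Submodular Valuations}

We first prove a statement on voting. Let $X$ be a nonempty finite set of alternatives and let $U=[-1,1]^X$. A \emph{voting rule} $p$ maps two utility vectors $u_1,u_2\in U$ to a lottery $p(u_1,u_2)$ over $X$. It is TIE if reporting her true vector always maximizes the expected utility of each agent. For $Y\subseteq X$, we write $p_Y(u_1,u_2)$ for the probability of $Y$. A report of an agent \emph{excludes} $Y$ if $Y$ has probability zero under this report, whatever the other agent reports.

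\begin{lemma}\label{lem:voting}
There is no TIE voting rule in which each of the two agents can exclude each single alternative.
\end{lemma}
\begin{proof}
Assume that $p$ is such a rule. We show by induction on $k$ that agent $2$ can exclude every set of $k$ alternatives, which is absurd for $k=|X|$. The case $k=1$ is our assumption. Assume the claim for $k$, let $Y$ be a set of size $k+1$, and fix two distinct alternatives $y,z\in Y$. For $\eta\in(0,1]$, define
\[
a=\ind_{\{z\}}-\ind_{\{y\}},\qquad b_\eta=-\ind_{Y\setminus\{z\}}-\eta\,\ind_{\{z\}}.
\]

\emph{The set $Y$ is avoided against $a$.} Let $r_2$ be a report of agent $2$ which excludes $Y\setminus\{y\}$. At the profile $(a,r_2)$, alternative $z$ has probability zero, so the utility of agent $1$ is $-p_{\{y\}}(a,r_2)$. She can obtain a nonnegative utility by excluding $y$. Therefore $p_{\{y\}}(a,r_2)=0$, and so $p_Y(a,r_2)=0$. Consequently, when agent $2$ has utility vector $b_\eta$ and faces $a$, she can obtain utility $0$ by reporting $r_2$. It follows that
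\begin{equation}\label{eq:avoid}
p_Y(a,b_\eta)=0.
\end{equation}

\emph{The set $Y$ is avoided against all reports.} Fix any report $r_1$ of agent $1$. By~\eqref{eq:avoid}, agent $1$ has utility $0$ at the profile $(a,b_\eta)$. Since she cannot gain by reporting $r_1$, we have
\[
p_{\{z\}}(r_1,b_\eta)\le p_{\{y\}}(r_1,b_\eta).
\]
At the profile $(r_1,b_\eta)$, agent $2$ can obtain at least $-\eta$ by excluding $Y\setminus\{z\}$. Hence $p_{Y\setminus\{z\}}(r_1,b_\eta)\le\eta$. As $y\in Y\setminus\{z\}$, the two inequalities give $p_Y(r_1,b_\eta)\le2\eta$. Lastly, agent $2$ cannot gain by reporting $b_\eta$ when her utility vector is $-\ind_Y$. Thus $p_Y(r_1,-\ind_Y)\le2\eta$ for every $\eta\in(0,1]$, and the report $-\ind_Y$ excludes $Y$.
\end{proof}

We now extract such a voting rule from a fair mechanism. Its alternatives will be the six ways of splitting four goods into two pairs. The difficulty is that a valuation which vetoes a pair, as in Example~\ref{ex:running}, accepts some single goods. The mechanism could thus punish a veto with an unbalanced allocation. We show that truthfulness forbids this.

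\begin{theorem}\label{thm:submodular}
Let $m\ge4$ and $\alpha>1/2$. For two agents with coverage valuations, no mechanism is TIE and $\alpha$-EF1. The same therefore holds for submodular valuations.
\end{theorem}
\begin{proof}
Assume that such a mechanism exists. We may suppose that $m=4$. Indeed, if we only use valuations that ignore all but four goods, the allocation of these four goods is itself TIE and $\alpha$-EF1. Fix a number $K\ge7$ such that $\alpha(2K-2)>K$, which is possible since $\alpha>1/2$. Let $X$ be the set of the six pairs of goods.

\medskip
\emph{Balanced valuations.} For $u\in[-1,1]^X$, define
\[
N_u(S)=\sum_{P\in X}\big(1-u(P)\big)\,\ind[S\cap P\ne\emptyset]+\sum_{g\in S}\Big(K-\sum_{P\in X:\,g\in P}\big(1-u(P)\big)\Big).
\]
Each good lies in three pairs and $K\ge6$, so all the weights are nonnegative and $N_u$ is a coverage valuation. Every single good is worth $K$, and every pair $P$ is worth $2K-1+u(P)\ge 2K-2$. If an agent gets at most one good, then the other bundle still contains a pair after the removal of one good. By the choice of $K$, we obtain:
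\begin{itemize}
\item[(F1)] An agent who reports $N_u$ surely gets at least two goods.
\end{itemize}

\emph{Veto valuations.} For $P\in X$, define the coverage valuations
\[
W_P(S)=K\cdot\ind[S\not\subseteq P]+\sum_{g\in M\setminus P}\ind[S\not\subseteq\{g\}],\qquad W_P^+(S)=W_P(S)+|S|.
\]
The maximum of $W_P$ is $K+2$. It is attained exactly on the sets $S\neq P$ with $|S|\ge2$. Under both valuations, $P$ is worth at most $4$, while each good outside $P$ is worth at least $K+1$. Since $\alpha(K+1)>4$, we obtain:
\begin{itemize}
\item[(F2)] An agent who reports $W_P$ or $W_P^+$ never gets exactly $P$.
\end{itemize}

\emph{A veto is not punished.} Fix an agent $i$ and a pair $Q$, and let $P=M\setminus Q$. Consider the profile in which $i$ has valuation $W_Q$ and $j$ has valuation $W_P^+$. Suppose that $i$ reports a balanced valuation instead. She then gets at least two goods by (F1). She does not get $Q$, because $j$ does not get $P$ by (F2). So this report surely gives her the maximum value $K+2$. By TIE, so does the truthful report, and in particular $i$ surely gets at least two goods. Hence $j$ gets at most two goods, and her expected value at this profile is at most $K+4$.

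Suppose now that $j$ reports an arbitrary balanced valuation $N_u$, while $i$ still reports $W_Q$. By (F1), we have $|A_j|\ge2$. By (F2) applied to $i$, we have $A_j\ne P$. Thus $W_P^+(A_j)=K+2+|A_j|$. By TIE, the expectation of this quantity is at most $K+4$, so $|A_j|=2$ surely. We have proved:
\begin{itemize}
\item[(F3)] If $i$ reports $W_Q$ and $j$ reports $N_u$, then $i$ surely gets a pair other than $Q$.
\end{itemize}

\emph{Vetoes with balanced valuations.} Let agent $i$ have valuation $N_{u'}$ with $u'=-\ind_{\{Q\}}$, and let $j$ report any $N_u$. By (F1), a truthful report gives $i$ a pair. This pair is worth $2K-2$ if it is $Q$, and $2K-1$ otherwise. By (F3), she surely obtains $2K-1$ by reporting $W_Q$. By TIE, we conclude:
\begin{itemize}
\item[(F4)] If $i$ reports $N_{u'}$ with $u'=-\ind_{\{Q\}}$ and $j$ reports $N_u$, then $i$ never gets $Q$.
\end{itemize}

\emph{The voting rule.} Given $u_1,u_2\in[-1,1]^X$, set $\bar u_2(P)=u_2(M\setminus P)$. Run the mechanism on the reports $N_{u_1}$ and $N_{\bar u_2}$, and let $p(u_1,u_2)$ be the distribution of $A_1$. By (F1), this is a lottery over $X$. The value of agent $i$ for the outcome is $2K-1+u_i(A_1)$, so $p$ is TIE. By (F4), each agent can exclude each single alternative. This contradicts Lemma~\ref{lem:voting}.
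\end{proof}

\textit{Remark.} Together with Proposition~\ref{prop:dictator}, this shows that TIE and EF1 are compatible for two submodular agents exactly when $m\le3$.

\subsection{XOS, Subadditive and Monotone Valuations}

For larger classes, the impossibility extends to the removal of many goods. We identify an allocation with the bundle $A_1$. A family $\Z$ of bundles is an \emph{up-set} if it is closed under taking supersets, and we write $\up{Y}$ for the up-set of all the supersets of $Y$. Note that deleting a minimal member from an up-set leaves an up-set.

Throughout Lemmas~\ref{lem:base} and~\ref{lem:induction}, we assume that $m\ge3c+1$. We fix a mechanism for the monotone valuations with values in $[0,1]$, and we assume that it is TIE and $\alpha$-EF$c$ for some $\alpha>0$. We will only use the following consequence of fairness:
\begin{equation}\label{eq:positive}
\text{if } v_i(A_j\setminus C)>0 \text{ for all } C \text{ with } |C|\le c,\text{ then } v_i(A_i)>0.
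\end{equation}
We say that agent $2$ \emph{can block} $\Z$ if, for every $\delta>0$, she has a report under which $\Pr[A_1\in\Z]\le\delta$ whatever agent $1$ reports.

\begin{lemma}\label{lem:base}
(i) An agent who reports $S\mapsto\ind[|S|\ge c+1]$ surely gets at least $c+1$ goods.
(ii) If $|Y|\ge c+1$, an agent who reports $S\mapsto\ind[S\cap Y\ne\emptyset]$ surely gets a good of $Y$.
\end{lemma}
\begin{proof}
For (i), if she gets at most $c$ goods, then the other bundle still has $m-2c\ge c+1$ goods after the removal of $c$ goods. For (ii), if she gets no good of $Y$, then the other bundle still meets $Y$ after the removal of $c$ goods. Both situations violate~\eqref{eq:positive}.
\end{proof}

\begin{lemma}\label{lem:induction}
Agent $2$ can block every up-set $\Z$ whose members all have at least $c+1$ goods.
\end{lemma}
\begin{proof}
We use induction on $|\Z|$. If all the members of $\Z$ have at least $m-c$ goods, then Lemma~\ref{lem:base}(i) gives the claim. Otherwise, $\Z$ has a minimal member $Y$ with $|M\setminus Y|\ge c+1$. By the induction hypothesis, agent $2$ can block $\Z\setminus\{Y\}$. Fix $\eta\in(0,1/2]$ and define a monotone valuation $t$ by
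\[
t(S)=\begin{cases}
0&\text{if } M\setminus S\in\up{Y},\\
1-\eta&\text{if } M\setminus S\in\Z\setminus\up{Y},\\
1&\text{if } M\setminus S\notin\Z.
\end{cases}
\]
We show that, if agent $2$ reports $t$, then for every report of agent $1$ and every minimal member $Z$ of $\Z$,
\begin{equation}\label{eq:minimal}
\Pr[A_1\supseteq Z]\le2\eta.
\end{equation}
A union bound then gives $\Pr[A_1\in\Z]\le2^{m+1}\eta$. This proves the lemma, as $\eta$ is arbitrary.

\medskip
\emph{The case $Z=Y$.} By Lemma~\ref{lem:base}(ii), agent $2$ can surely get a good of $Y$, and thus a value of at least $1-\eta$ under $t$. By TIE, her truthful value is zero with probability at most $\eta$.

\medskip
\emph{The case $Z\ne Y$.} Both sets are minimal, so $Z\not\subseteq Y$. Consider the valuation
\[
s(S)=(1-\eta)\,\ind[S\supseteq Z]+\eta\,\ind[S\not\subseteq Y].
\]
We have $s(Y)=0$, while $M\setminus Y$ keeps a positive value after the removal of any $c$ goods. By~\eqref{eq:positive}, agent $1$ never gets exactly $Y$ when she reports $s$.

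Facing $s$, agent $2$ can use a report that blocks $\Z\setminus\{Y\}$ up to probability $\delta$. Then $\Pr[A_1\in\Z]\le\delta$, and her expected value under $t$ is at least $1-\delta$. This holds for all $\delta>0$. By TIE, her expected value at the profile $(s,t)$ is therefore $1$, which means that $A_1\notin\Z$ surely. In particular, agent $1$ never gets all of $Z$ at this profile, so her expected value is at most $\eta$. By TIE again, every report of agent $1$ against $t$ satisfies $(1-\eta)\Pr[A_1\supseteq Z]\le\eta$. This gives~\eqref{eq:minimal}.
\end{proof}

\begin{theorem}\label{thm:xos}
For two agents with XOS, subadditive or monotone valuations, a TIE and EF$c$ mechanism exists if and only if $m\le3c$. For monotone valuations, the same holds with $\alpha$-EF$c$, for every $\alpha\in(0,1]$.
\end{theorem}
\begin{proof}
Existence is Proposition~\ref{prop:dictator}. Assume that $m\ge3c+1$.

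\medskip
\emph{Monotone valuations.} By Lemma~\ref{lem:induction}, agent $2$ has a report under which agent $1$ gets at least $c+1$ goods with probability at most $1/2$, whatever she reports. This contradicts Lemma~\ref{lem:base}(i).

\medskip
\emph{XOS and subadditive valuations.} Given a monotone valuation $v$ with values in $[0,1]$, set $\hat v(\emptyset)=0$ and $\hat v(S)=1+v(S)/m$ for $S\ne\emptyset$. We first check that $\hat v$ is XOS. For $S\neq\emptyset$, consider the additive valuation $a_S(T)=\hat v(S)\,|S\cap T|/|S|$, and let $T\ne\emptyset$. If $S\subseteq T$, then $a_S(T)=\hat v(S)\le\hat v(T)$, with equality for $S=T$. Otherwise, $a_S(T)\le(1+1/m)(1-1/m)<\hat v(T)$. Hence $\hat v=\max_S a_S$.

Assume now that a TIE and EF$c$ mechanism exists for XOS valuations. Given reports $v_1,v_2$ with values in $[0,1]$, we run it on $\hat v_1,\hat v_2$. As $m>c$, fairness forces both bundles to be nonempty. On nonempty bundles, $\hat v_i$ is an increasing affine function of $v_i$. The resulting mechanism is therefore TIE and EF$c$ with respect to $v_1,v_2$. We have just seen that this is impossible.
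\end{proof}

\section{A Tight Bound on the Incentive Ratio}\label{sec:ratio}

Since exact truthfulness is out of reach, it is natural to ask how small the gain from lying can be made. We show that the deterministic mechanism of Proposition~\ref{prop:ratio} is optimal, even among mechanisms that may remove any fixed number of goods. The induction is similar to the one of Lemma~\ref{lem:induction}. However, it must now use valuations in which all that matters is one jump in value by a factor close to $2$.

\begin{theorem}\label{thm:ratio}
Let $m\ge5c+1$. For two agents with subadditive valuations, every deterministic EF$c$ mechanism has an incentive ratio of at least $2$, and this bound is tight.
\end{theorem}
\begin{proof}
Tightness follows from Proposition~\ref{prop:ratio}. Assume that a deterministic EF$c$ mechanism has incentive ratio $\rho<2$, and fix $\epsilon\in(0,1/2)$ such that $2-\epsilon>\rho(1+\epsilon)$.

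\medskip
\emph{Valuations.} Given an up-set $\G$ with $\emptyset\notin\G$ and a set $T\subseteq M$, define $v_{\G,T}(\emptyset)=0$ and
\[
v_{\G,T}(S)=1+(1-\epsilon)\,\ind[S\in\G]+\epsilon\,\ind[S\cap T\ne\emptyset]\qquad\text{for } S\ne\emptyset.
\]
This valuation is monotone. It is subadditive because all the nonempty bundles have values in $[1,2]$. The members of $\G$ are worth at least $2-\epsilon$, and the other bundles at most $1+\epsilon$. By the choice of $\epsilon$, we obtain:
\begin{itemize}
\item[(G)] If some report gives an agent a bundle in $\G$, then so does the report $v_{\G,T}$, against the same report of the other agent.
\end{itemize}

\emph{The claim.} Let $\Zbig=\{S:|S|\ge m-c\}$ and $\Z^*=\{S:|S|\ge2c+1\}$. For an up-set $\Z$ with $\Zbig\subseteq\Z\subseteq\Z^*$, define the valuation $t_\Z=v_{\G,\emptyset}$, where $\G=\{S:M\setminus S\notin\Z\}$. We claim that, if agent $2$ reports $t_\Z$, then $A_1\notin\Z$ for every report of agent $1$. We prove this by induction on $|\Z|$. We call a minimal member of $\Z$ \emph{small} if it is not in $\Zbig$.

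\medskip
\emph{At most one small member.} In this case, $\Z=\Zbig\cup\up{Y}$ for some $Y$ with $|Y|\ge2c+1$ (take $Y=M$ if there is no small member). Suppose that $A_1\in\Z$, so that $t_\Z(A_2)\le1$. Let $C\subseteq A_1$ with $|C|\le c$. We check that $A_2\cup C\notin\Z$.
\begin{itemize}
\item If $A_1\supseteq Y$, then $A_2\cup C$ misses at least $c+1$ goods of $Y$. So it is neither in $\up{Y}$ nor in $\Zbig$.
\item If $A_1\in\Zbig$, then $|A_2\cup C|\le2c$, while all the members of $\Z$ have more goods.
\end{itemize}
Hence $t_\Z(A_1\setminus C)=2-\epsilon>1$ for every such $C$, which violates EF$c$.

\medskip
\emph{At least two small members.} Suppose that some report of agent $1$ against $t_\Z$ gives her a bundle in $\Z$. This bundle contains a minimal member $Z$ of $\Z$. Choose a small member $Y\ne Z$, and let $s=v_{\up{Z},\,M\setminus Y}$. By (G), agent $1$ gets all of $Z$ at the profile $(s,t_\Z)$. So $A_1\in\Z$ at this profile.

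On the other hand, $s(Y)=1$, because $Z\not\subseteq Y$. The set $M\setminus Y$ has at least $c+1$ goods, so it is worth at least $1+\epsilon$ under $s$ after the removal of any $c$ goods. Thus agent $1$ never gets exactly $Y$ when she reports $s$. Moreover, the induction hypothesis applies to $\Z\setminus\{Y\}$. It follows that $A_1\notin\Z$ at the profile $(s,t_{\Z\setminus\{Y\}})$. By (G) applied to agent $2$, we also have $A_1\notin\Z$ at the profile $(s,t_\Z)$. This contradiction proves the claim.

\medskip
\emph{Conclusion of the proof.} Let agent $2$ report $t_{\Z^*}$ and let agent $1$ report $S\mapsto|S|$. By the claim, $|A_1|\le2c$, and so $|A_2|\ge3c+1$. This allocation is not EF$c$ for agent $1$.
\end{proof}

\textit{Remark.} The incentive ratio of Tao and Yang~\cite{taoyang} is a supremum over all numbers of agents and goods. Theorem~\ref{thm:ratio} therefore gives a lower bound of $2$ for EF1 and subadditive valuations in their model. Their bound of $\varphi$ is not subsumed, as it also holds for the smaller class of subadditive cancelable valuations and for approximate EF1.

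\section{Conclusion and Future Work}

We have shown that the compatibility of truthfulness in expectation with EF1, known for two additive agents, does not extend to the standard classes of non-additive valuations considered here. It fails for coverage valuations on four goods. From XOS valuations onwards, no truthful mechanism has a better envy guarantee than a serial dictatorship. Conversely, allowing an agent to gain a factor $2$ restores EF1 for all monotone valuations, and this factor is optimal for deterministic mechanisms with subadditive valuations.

Our proofs use the fact that the bundle of one agent determines the bundle of the other. They rule out mechanisms that work for every number of agents, but they say nothing about a fixed number $n\ge3$, or about mechanisms that may discard goods. In particular, they do not decide whether truthfulness in expectation and EF1 are compatible for three additive agents. For two submodular agents, it would be interesting to know whether EF2 or $1/2$-EF1 can be achieved truthfully. Another question is the best incentive ratio of a randomized EF1 mechanism for monotone valuations, which our results only bound by $2$.

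\end{document}
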